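\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ris}[1]{\langle #1\rangle}

\begin{document}

\title{Order polynomials of posets of width two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferroni, Morales and Panova conjectured that the order polynomial of a poset of width two has no negative coefficient. We disprove this with a poset on $51$ elements, and show that for every $k$ there is a poset of width two for which the coefficients of $t,t^2,\dots,t^k$ are all negative. We also prove that the conjecture does hold for the series-parallel posets of width two. Among the classes of posets closed under ordinal sums and under replacing elements by chains, these turn out to form the largest with nonnegative coefficients. The proofs use weighted $P$-partitions whose weights record the lengths of chains.
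\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Order polynomials go back to Stanley, who studied them by means of $P$-partitions \cite{StanP}. The order polynomial $\Omega(P;t)$ of a finite poset $P$ counts the order-preserving maps from $P$ to a chain with $t$ elements. It is the zeta polynomial of the lattice of lower sets of $P$ \cite[Section 3.12]{EC1}, and $\Omega(P;t+1)$ is the Ehrhart polynomial of the order polytope \cite{StanPoly}. Although its values count something, its coefficients can be negative \cite[Exercise 3.164]{EC1}, and so can those of the Ehrhart polynomial \cite{LT}. One would like to know which structural conditions on $P$ prevent this.

Ferroni, Morales and Panova \cite{FMP} proved that the coefficients are nonnegative for the posets of skew shapes, and in particular for fences. Their theorem has since been given combinatorial refinements \cite{Huang, Kahane, Tilepe} and has been applied to marked order polytopes \cite{JM} and to matroids \cite{FMP2}. They also conjectured that the coefficients are nonnegative for every poset of width two \cite[Conjecture 1.5 (i)]{FMP}, and checked this by computer when the maximal chains have length at most $5$. We know of no earlier proof or counterexample. In this paper we show that the conjecture is false, that it fails for the coefficient of every fixed positive power of $t$, and that it becomes true if the poset is also required to be series-parallel.

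Our use of weights resembles that in the work of Aliniaeifard, Wang and van Willigenburg on quasisymmetric power sums \cite{AWvW}. They view a product of power sums as the generating function of a weighted antichain and split it into weighted labelled chains. We let the weights record the lengths of chains attached to a small poset. The counterexample can be described using one of the two pieces into which a weighted antichain with two elements splits.

Section~\ref{sec:bg} collects the background that we need. In Section~\ref{sec:weighted} we attach a polynomial $R_P$ to each poset, compute it from weighted labelled chains in Theorem~\ref{the:frame}, and recover the coefficients of $\Omega(P;t)$ from it in Proposition~\ref{prop:integral}. In Section~\ref{sec:sp} we relate $R_P$ to the group $\SU(2)$ and obtain nonnegativity for series-parallel posets of width two in Theorem~\ref{the:sp}. Section~\ref{sec:neg} contains the counterexample in Theorem~\ref{the:linear}, the posets with arbitrarily many negative coefficients in Theorem~\ref{the:many}, and the classification of closed classes in Theorem~\ref{the:classes}.

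\section{Preliminaries}\label{sec:bg}

All posets are finite, and $[t]=\{1,\dots,t\}$. The \textit{width} of a poset is the largest size of an antichain in it. A \textit{lower set} is a subset that is closed downwards, and an \textit{upper set} is the complement of one. We write $C_n$ for the chain with $n\ge 0$ elements and $P\sqcup Q$ for the disjoint union of two posets. The \textit{ordinal sum} $P\oplus Q$ is obtained from $P\sqcup Q$ by placing every element of $P$ below every element of $Q$.

A poset is \textit{series-parallel} if it can be built from copies of $C_1$ by disjoint unions and ordinal sums. We count the empty poset as series-parallel. Let $N$ be the poset on $\{u,u',v,v'\}$ whose only relations are $u<u'$, $u<v$ and $v'<v$. A poset is series-parallel if and only if none of its induced subposets is isomorphic to $N$ \cite{VTL}. A series-parallel poset with at least two elements that is not an ordinal sum of nonempty posets is disconnected, so if it has width two then it consists of two chains. Hence the nonempty series-parallel posets of width at most two are exactly the posets
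\begin{equation}\label{eq:sp}
(C_{p_1}\sqcup C_{q_1})\oplus\dots\oplus(C_{p_r}\sqcup C_{q_r}),\qquad r\ge1,\quad p_i\ge 1,\quad q_i\ge 0 .
\end{equation}

We now recall $P$-partitions. A \textit{labelling} of $P$ is an injective map $\gamma$ from $P$ to the integers, and it is \textit{natural} if it is order-preserving.

\begin{definition}
A \textit{$(P,\gamma)$-partition} is an order-preserving map $f$ from $P$ to the positive integers such that $f(u)<f(v)$ whenever $u<v$ and $\gamma(u)>\gamma(v)$.
\end{definition}

We regard a linear extension $\sigma$ of $P$ as a chain $u_1<\dots<u_\ell$ on the elements of $P$. Its \textit{descent set} is $\Des(\sigma)=\{i\in[\ell-1]:\gamma(u_i)>\gamma(u_{i+1})\}$, and $\des(\sigma)=|\Des(\sigma)|$.

\begin{lemma}[Fundamental lemma of $P$-partitions]\cite[Theorem 6.2]{StanP}\label{lem:fund}
A map is a $(P,\gamma)$-partition if and only if it is a $(\sigma,\gamma)$-partition for some linear extension $\sigma$ of $P$, and this $\sigma$ is then unique.
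\end{lemma}

The \textit{order polynomial} $\Omega(P;t)$ is the polynomial whose value at a positive integer $t$ is the number of order-preserving maps $P\to[t]$. We write $c_j(P)$ for its coefficient of $t^j$. The next result reduces the nonnegativity of all coefficients to that of the linear ones. Expansions of the coefficients in terms of linear coefficients of subposets already appear in \cite{SWZ}.

\begin{theorem}\cite[Theorem 3.4]{FMP}\label{the:meta}
Let $\mathcal F$ be a family of posets that contains all lower sets and all upper sets of its members. If $c_1(P)\ge 0$ for every $P\in\mathcal F$, then $c_j(P)\ge0$ for every $P\in\mathcal F$ and every $j$.
\end{theorem}

\begin{example}\label{ex:three}
Let $P=(C_2\sqcup C_1\sqcup C_1)\oplus C_1$, which has width three. Summing over the value $i$ of the top element gives
$$\Omega(P;t)=\sum_{i=1}^t\frac{i^4+i^3}{2}.$$
The linear coefficients of $\sum_{i\le t}i^4$ and $\sum_{i\le t}i^3$ are $-\frac1{30}$ and $0$, so $c_1(P)=-\frac1{60}$.
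\end{example}

Finally, for real $\tau$ and an integer $i\ge0$ we set
$$\ris{\tau}_i=\frac{\tau(\tau+1)\cdots(\tau+i-1)}{i!},\qquad\text{so that}\qquad (1-X)^{-\tau}=\sum_{i\ge0}\ris{\tau}_iX^i .$$

\section{Weighted $P$-partitions and order polynomials}\label{sec:weighted}

In this section we use weighted $P$-partitions to handle, all at once, the posets obtained from a fixed poset by attaching chains. The generating function of \cite[Definition 3.1]{AWvW} is $\sum_f\prod_u x_{f(u)}^{w(u)}$. Setting $x_i=q^{i-1}$ for $i\le t$ and $x_i=0$ for $i>t$ leaves a sum that depends on each weight only through $q^{w(u)}$. We allow this quantity to be any unit in a ring of formal power series over $\mathbb Q$.

\begin{definition}\label{def:K}
Let $\gamma$ be a labelling of $P$, and let $w$ assign such a unit to each element of $P$. For a positive integer $t$ we set
$$K_{(P,\gamma,w)}(t)=\sum_f\prod_{u\in P}w(u)^{f(u)-1},$$
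summed over the $(P,\gamma)$-partitions $f$ with values in $[t]$.
\end{definition}

By Lemma~\ref{lem:fund}, $K_{(P,\gamma,w)}(t)$ is the sum of $K_{(\sigma,\gamma,w)}(t)$ over the linear extensions $\sigma$ of $P$. The terms are given by a standard computation \cite{StanP}.

\begin{lemma}\label{lem:chain}
Let $\sigma$ be the chain $u_1<\dots<u_\ell$, and put $w_i=w(u_{i+1})\cdots w(u_\ell)$ for $0\le i\le \ell$, so that $w_\ell=1$. Then
$$\sum_{t\ge1}K_{(\sigma,\gamma,w)}(t)\,z^{t-1}=\prod_{i\in\Des(\sigma)}(w_iz)\ \prod_{i=0}^{\ell}\frac1{1-w_iz}.$$
\end{lemma}

\begin{proof}
Put $f(u_0)=1$ and $f(u_{\ell+1})=t$, and let $g_i=f(u_{i+1})-f(u_i)$ for $0\le i\le\ell$. The pairs $(t,f)$ correspond bijectively to the tuples $(g_0,\dots,g_\ell)$ of nonnegative integers with $g_i\ge1$ for $i\in\Des(\sigma)$. Since $f(u_j)-1=g_0+\dots+g_{j-1}$, the pair $(t,f)$ contributes $\prod_i(w_iz)^{g_i}$.
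\end{proof}

We next describe how chains are attached. For a poset $S$, let $\widehat S$ be $S$ with a new least element $\hat0$ and a new greatest element $\hat1$.

\begin{definition}
A \textit{frame} $(S,E)$ is a poset $S$ with a finite list $E$ of pairs $e=(e^-,e^+)$ such that $e^-<e^+$ in $\widehat S$. Repeated pairs are allowed. Given nonnegative integers $m=(m_e)_{e\in E}$, the poset $S[m]$ is obtained from $\widehat S$ by inserting a chain of $m_e$ new elements between $e^-$ and $e^+$ for each $e$, taking the transitive closure, and deleting $\hat0$ and $\hat1$.
\end{definition}

\begin{example}\label{ex:frame}
If $S$ is empty and $E$ lists $(\hat0,\hat1)$ twice, then $S[(p,q)]=C_p\sqcup C_q$.
\end{example}

It is convenient to encode the order polynomial as follows.

\begin{definition}\label{def:R}
For a poset $P$, let $R_P(s)$ be the result of substituting $z=(s-1)/s$ in the rational function
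$$(1-z)\sum_{t\ge1}\Omega(P;t)\,z^{t-1}.$$
We abbreviate $R_{C_p\sqcup C_q}$ to $R_{p,q}$.
\end{definition}

Given a frame, take a variable $X_e$ for each $e\in E$, and write $x_e=1-X_e$ and $X^m=\prod_eX_e^{m_e}$. Let $\sigma$ be a linear extension $u_1<\dots<u_\ell$ of $S$, and put $u_0=\hat0$ and $u_{\ell+1}=\hat1$. For $0\le i\le\ell$, let $y_i=y_i(\sigma)$ be the product of the $x_e$ over those $e$ with $e^-\in\{u_0,\dots,u_i\}$ and $e^+\in\{u_{i+1},\dots,u_{\ell+1}\}$.

\begin{theorem}\label{the:frame}
Let $(S,E)$ be a frame with $|S|=\ell$, and fix a natural labelling $\gamma$ of $S$. Then
$$\sum_mR_{S[m]}(s)X^m=\sum_\sigma s^{\ell-\des(\sigma)}(s-1)^{\des(\sigma)}\,\frac{\prod_{i\notin\Des(\sigma)}y_i}{\prod_{e\in E}x_e}\,\prod_{i=0}^\ell\frac1{1-s+sy_i},$$
where $\sigma$ runs over the linear extensions of $S$, and $i$ over $\{0,\dots,\ell\}$.
\end{theorem}

\begin{example}\label{ex:Rpq}
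The frame of Example~\ref{ex:frame} has one linear extension, with $y_0=(1-X)(1-Y)$. Therefore
$$\sum_{p,q\ge0}R_{p,q}(s)X^pY^q=\frac1{1-s+s(1-X)(1-Y)}=\frac1{(1-sX)(1-sY)-s(s-1)XY}.$$
Expanding in powers of $s(s-1)XY$ gives
\begin{equation}\label{eq:Rpq}
R_{p,q}(s)=\sum_{d\ge0}\binom pd\binom qd s^{p+q-d}(s-1)^d .
\end{equation}
In particular $R_{p,0}(s)=s^p$ and $R_{1,1}(s)=s(2s-1)$.
\end{example}

\begin{proof}
Let $f:S\to[t]$ be order-preserving, and put $f(\hat0)=1$ and $f(\hat1)=t$. To extend $f$ to $S[m]$ is to choose, for each $e$, a weakly increasing sequence of $m_e$ integers between $f(e^-)$ and $f(e^+)$. Hence
\begin{equation}\label{eq:attach}
\sum_m\Omega(S[m];t)X^m=\sum_f\prod_{e\in E}x_e^{-(f(e^+)-f(e^-)+1)}.
\end{equation}
For $u\in\widehat S$ define the weight
$$w(u)=\prod_{e^-=u}x_e\ \prod_{e^+=u}x_e^{-1}.$$
Then the right side of \eqref{eq:attach} equals $w(\hat1)^{t-1}K_{(S,\gamma,w)}(t)\prod_ex_e^{-1}$.

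For a linear extension $\sigma$, the product $w(u_{i+1})\cdots w(u_{\ell+1})$ equals $1/y_i$. So Lemmas~\ref{lem:fund} and \ref{lem:chain} give
$$\sum_mX^m\sum_{t\ge1}\Omega(S[m];t)z^{t-1}=\prod_{e\in E}x_e^{-1}\sum_\sigma\prod_{i\in\Des(\sigma)}\frac z{y_i}\ \prod_{i=0}^\ell\frac1{1-z/y_i}.$$
On both sides the coefficient of each $X^m$ is a rational function of $z$. Multiply by $1-z$ and substitute $z=(s-1)/s$. The theorem follows, because then $1-z=1/s$ and $1/(1-z/y_i)=sy_i/(1-s+sy_i)$.
\end{proof}

The case in which $E$ is empty lets us pass back from $R_P$ to the order polynomial. Define polynomials $B_j$ by
$$\frac{\sin\pi t}{\pi}\,e^{t\lambda}=\sum_{j\ge1}B_j(\lambda)t^j .$$
Thus $B_1=1$, and $B_j$ has degree $j-1$ and leading coefficient $1/(j-1)!$.

\begin{proposition}\label{prop:integral}
Let $P$ and $Q$ be posets.
\begin{enumerate}
\item We have $R_{P\oplus Q}=R_PR_Q$.
\item If $P$ is nonempty and $j\ge1$, then
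$$c_j(P)=\int_0^1\frac{R_P(s)}{s}\,B_j\!\left(\log\frac s{1-s}\right)ds.$$
In particular, $c_1(P)=\int_0^1R_P(s)\,ds/s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|P|=n$. With $E$ empty, Theorem~\ref{the:frame} reads
\begin{equation}\label{eq:Rdes}
R_P(s)=\sum_\sigma s^{n-\des(\sigma)}(s-1)^{\des(\sigma)}
\end{equation}
for any natural labelling. A linear extension of $P\oplus Q$ is one of $P$ followed by one of $Q$, and under a natural labelling there is no descent where the two meet. This proves (1).

By Lemmas~\ref{lem:fund} and \ref{lem:chain} with all weights equal to $1$, we have $\Omega(P;t)=\sum_\sigma\binom{t+n-1-\des(\sigma)}{n}$. For $0\le d\le n-1$ and $|t|<1$, the reflection formula and Euler's beta integral give
\begin{align*}
\binom{t+n-1-d}{n}&=(-1)^d\,\frac{\sin\pi t}{\pi}\,\frac{\Gamma(n-d+t)\,\Gamma(d+1-t)}{n!}\\
&=\frac{\sin\pi t}{\pi}\int_0^1s^{n-d}(s-1)^d\left(\frac s{1-s}\right)^t\frac{ds}s .
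\end{align*}
Sum over $\sigma$ and apply \eqref{eq:Rdes}. The integral converges locally uniformly in the disc $|t|<1$, so we may compare Taylor coefficients at $t=0$ under the integral sign. This proves (2).
\end{proof}

\begin{remark}
Weighted generating functions for naturally labelled posets were used by Alexandersson and Sulzgruber \cite{AS}. The labelled version appears in \cite{AWvW}, and the chains in Theorem~\ref{the:frame} likewise have descents. The polynomial $R_P$ is a change of variable in the descent polynomial of $P$, as \eqref{eq:Rdes} shows. Beta integrals are also visible in the earlier work on positivity, since the linear coefficient of a connected skew shape found in \cite{FMP} is a value of the beta function.
\end{remark}

\section{Series-parallel posets of width two}\label{sec:sp}

In this section we prove the conjecture for the posets \eqref{eq:sp}. We then study one family of them closely, since our counterexamples differ from its members by a single relation.

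Write the elements of $\SU(2)$ as
$$g=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix},\qquad|\alpha|^2+|\beta|^2=1 .$$
Under Haar measure $(\alpha,\beta)$ is uniform on the unit sphere of $\mathbb C^2$, so $|\alpha|^2$ is uniform on $[0,1]$. Call a function on $\SU(2)$ a \textit{diagonal coefficient} if it has the form $g\mapsto(g\psi,\psi)$, where $\psi$ is a unit vector in a finite-dimensional unitary representation with inner product $(\cdot,\cdot)$. We use three facts about these functions.
\begin{itemize}
\item They have absolute value at most $1$.
\item A product of them is again one, by taking tensor products.
\item Their Haar integrals are nonnegative. Indeed, averaging $g$ gives the orthogonal projection onto the invariant vectors, so the integral is the squared length of the projection of $\psi$.
\end{itemize}

\begin{lemma}\label{lem:su2}
Let $p\ge1$ and $q\ge0$, and put $s=|\alpha|^2$. Then the polynomials $R_{p,q}(s)$ and $R_{p,q}(s)/s$ are diagonal coefficients. In particular, $|R_{p,q}(s)|\le1$ for $0\le s\le1$.
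\end{lemma}

\begin{proof}
The group acts on the homogeneous polynomials of degree $p+q$ in $\xi,\eta$ by the substitution $\xi\mapsto\alpha\xi-\bar\beta\eta$, $\eta\mapsto\beta\xi+\bar\alpha\eta$. This action is unitary for an inner product in which distinct monomials are orthogonal. So the coefficient of $\xi^p\eta^q$ in the image of $\xi^p\eta^q$, namely
$$D_{p,q}(g)=\sum_{d\ge0}\binom pd\binom qd\alpha^{p-d}\bar\alpha^{q-d}(-|\beta|^2)^d,$$
is a diagonal coefficient. So are $\alpha=D_{1,0}$ and $\bar\alpha=D_{0,1}$.

Since $-|\beta|^2=s-1$, equation \eqref{eq:Rpq} says that $R_{p,q}(s)=\alpha^q\bar\alpha^pD_{p,q}(g)$. If $q\ge1$, then $R_{p,q}(s)/s=\alpha^{q-1}\bar\alpha^{p-1}D_{p,q}(g)$. If $q=0$, then $R_{p,q}(s)/s=(\alpha\bar\alpha)^{p-1}$. All of these are products of diagonal coefficients.
\end{proof}

\begin{theorem}\label{the:sp}
If $P$ is a series-parallel poset of width at most two, then every coefficient of $\Omega(P;t)$ is nonnegative.
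\end{theorem}

\begin{example}
For $P=(C_1\sqcup C_1)\oplus(C_1\sqcup C_1)$ we have $c_1(P)=\int_0^1s(2s-1)^2\,ds=\frac16$, and
$$\Omega(P;t)=\tfrac16\left(t^4+2t^3+2t^2+t\right).$$
\end{example}

\begin{proof}
The class is closed under taking induced subposets, so by Theorem~\ref{the:meta} it suffices to show that $c_1(P)\ge0$ when $P$ is as in \eqref{eq:sp}. By Proposition~\ref{prop:integral},
$$c_1(P)=\int_0^1\frac{R_{p_1,q_1}(s)}s\,R_{p_2,q_2}(s)\cdots R_{p_r,q_r}(s)\,ds .$$
By Lemma~\ref{lem:su2} this is the Haar integral of a diagonal coefficient, and hence is nonnegative.
\end{proof}

\begin{remark}
Up to a power of $s$, the polynomial $R_{p,q}$ is a Jacobi polynomial in $2s-1$. The realisation of Jacobi polynomials as matrix coefficients of $\SU(2)$ is classical \cite{Vil}, as is the use of group representations to show that integrals of their products are nonnegative; see \cite{Askey}.
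\end{remark}

For nonnegative integers $a,b,p,q$ we now consider
$$Q(a,b,p,q)=(C_a\sqcup C_b)\oplus C_1\oplus(C_p\sqcup C_q).$$

\begin{proposition}\label{prop:Q}
For real $t>0$,
$$\Omega(Q(a,b,p,q);t)=\int_0^t\!\!\int_0^1\varphi_{a,p}(s,\tau)\,\varphi_{b,q}(1-s,\tau)\,ds\,d\tau,$$
where
$$\varphi_{a,p}(s,\tau)=\sum_{i=0}^a\sum_{h=0}^p\ris{\tau}_{a-i}\,\ris{t-\tau}_{p-h}\binom{i+h}is^i(1-s)^h .$$
Consequently,
\begin{equation}\label{eq:c1Q}
c_1(Q(a,b,p,q))=\binom{a+p}p\binom{b+q}q\frac{(a+q)!\,(b+p)!}{(a+b+p+q+1)!}.
\end{equation}
\end{proposition}

\begin{proof}
These posets come from the frame in which $S=\{u\}$ and $E$ lists each of $(\hat0,u)$ and $(u,\hat1)$ twice. Let
$$F(t)=\sum_{a,b,p,q}\Omega(Q(a,b,p,q);t)\,X^aY^bX'^pY'^q,$$
and put $U=(1-X)(1-Y)$ and $V=(1-X')(1-Y')$. For a positive integer $t$, equation \eqref{eq:attach} gives $F(t)=\sum_{i=1}^tU^{-i}V^{i-t-1}$, and so
$$(V-U)F(t)=U^{-t}-V^{-t}.$$
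The coefficients on both sides are polynomials in $t$, so this holds for all real $t$.

Put $G(s)=1-sX-(1-s)X'$ and $H(s)=1-(1-s)Y-sY'$. The derivative of $\log(H/G)$ with respect to $s$ is $(V-U)/(GH)$. Hence
$$\log\frac VU=(V-U)\int_0^1\frac{ds}{G(s)H(s)} .$$
We also have $U^{-t}-V^{-t}=\log(V/U)\int_0^tU^{-\tau}V^{\tau-t}\,d\tau$. Combining the three identities and cancelling $V-U$,
$$F(t)=\int_0^t\!\!\int_0^1\frac{(1-X)^{-\tau}(1-X')^{\tau-t}}{G(s)}\cdot\frac{(1-Y)^{-\tau}(1-Y')^{\tau-t}}{H(s)}\,ds\,d\tau .$$
Extracting the coefficient of $X^aY^bX'^pY'^q$ proves the first formula.

Now divide by $t$ and let $t\to0$. In the limit only the term with $i=a$ and $h=p$ survives in $\varphi_{a,p}$, and likewise for $\varphi_{b,q}$. This leaves $\binom{a+p}p\binom{b+q}q\int_0^1s^{a+q}(1-s)^{b+p}\,ds$, which is \eqref{eq:c1Q}.
\end{proof}

Theorem~\ref{the:sp} and Proposition~\ref{prop:Q} together bound the other coefficients.

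\begin{lemma}\label{lem:small}
Let $a=m^2$, $p=2m$ and $L=\log a$. For each fixed $j\ge1$, as $m\to\infty$,
$$0\le c_j(Q(a,a,p,p))=O\!\left(L^{j-2}/a^2\right).$$
\end{lemma}

\begin{proof}
Let $m\ge2$, so that $p\le a$ and $L>1$. Write $Q=Q(a,a,p,p)$ and $\varphi=\varphi_{a,p}$, and take $t=1/L$. By Theorem~\ref{the:sp} we have $0\le c_j(Q)\le\Omega(Q;t)/t^j$. It therefore suffices to show that $\Omega(Q;t)=O(t^2/a^2)$.

Let $0\le\tau\le t$. Then $\varphi\ge0$ and $0\le\ris\tau_i\le1$ for all $i$. Since $t(1+\frac12+\dots+\frac1a)\le t(1+L)\le2$, for $1\le i\le a$ we have
$$\ris\tau_i=\frac\tau i\prod_{h=1}^{i-1}\left(1+\frac\tau h\right)\le\frac{e^2t}i\qquad\text{and}\qquad\sum_{h=0}^p\ris{t-\tau}_h=\prod_{h=1}^p\left(1+\frac{t-\tau}h\right)\le e^2 .$$

We first integrate $\varphi$. Because $\int_0^1\binom{i+h}is^i(1-s)^h\,ds=1/(i+h+1)\le1/(i+1)$,
\begin{equation}\label{eq:est1}
\int_0^1\varphi(s,\tau)\,ds\le\frac{e^2}{a+1}+e^4t\sum_{i=0}^{a-1}\frac1{(a-i)(i+1)}\le\frac{e^2+4e^4}{a+1}.
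\end{equation}
The last step uses $\frac{a+1}{(a-i)(i+1)}=\frac1{a-i}+\frac1{i+1}$.

We next bound $\varphi$ for $0\le s\le\frac12$. For each $h$ we have $\sum_{i\ge0}\binom{i+h}is^i(1-s)^h=1/(1-s)\le2$. So the terms of $\varphi$ with $i\le a/2$, for which $\ris\tau_{a-i}\le2e^2t/a$, contribute at most $4e^4t/a$. When $i>a/2$ we have $\binom{i+h}is^i(1-s)^h\le(a+p)^p2^{-a/2}$. So these terms contribute at most $e^2a(a+p)^p2^{-a/2}$, which is $o(t/a)$ because $a=m^2$ and $p=2m$. Thus
\begin{equation}\label{eq:est2}
\varphi(s,\tau)=O(t/a)\qquad\text{uniformly for }0\le s\le\tfrac12\text{ and }0\le\tau\le t .
\end{equation}

By the symmetry $s\leftrightarrow1-s$, together with \eqref{eq:est1} and \eqref{eq:est2},
$$\int_0^1\varphi(s,\tau)\varphi(1-s,\tau)\,ds=2\int_0^{1/2}\varphi(s,\tau)\varphi(1-s,\tau)\,ds=O(t/a^2).$$
Integrating over $\tau$ and applying Proposition~\ref{prop:Q} completes the proof.
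\end{proof}

\section{Posets of width two with negative coefficients}\label{sec:neg}

We now add one relation to $Q(a,b,p,q)$.

\begin{definition}\label{def:P}
For $a,b\ge1$, let $N_{a,b}$ be the poset consisting of two chains $u_1<\dots<u_a$ and $v_1<\dots<v_b$ with the one further relation $u_1<v_b$. For $p,q\ge0$, let
$$P(a,b,p,q)=N_{a,b}\oplus C_1\oplus(C_p\sqcup C_q).$$
\end{definition}

An antichain in an ordinal sum lies in a single summand, so $P(a,b,p,q)$ has width exactly two when $p,q\ge1$.

\begin{example}
We have $N_{2,2}\cong N$. The Hasse diagram of $P(3,3,2,2)$ is the following.
\begin{center}
\begin{tikzpicture}[scale=0.65]
\draw (0,0)--(0,2)--(1,3)--(0,4)--(0,5);
\draw (2,0)--(2,2)--(1,3)--(2,4)--(2,5);
\draw (0,0)--(2,2);
\foreach \x/\y in {0/0,0/1,0/2,2/0,2/1,2/2,1/3,0/4,0/5,2/4,2/5}
  \fill (\x,\y) circle (3pt);
\node[left] at (0,0) {$u_1$};
\node[left] at (0,2) {$u_3$};
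\node[right] at (2,0) {$v_1$};
\node[right] at (2,2) {$v_3$};
\end{tikzpicture}
\end{center}
\end{example}

The effect of the new relation can be computed by splitting a weighted antichain into its two weighted labelled chains, just as a product of two power sums is split in \cite[Section 5]{AWvW}.

\begin{lemma}\label{lem:split}
For $a,b\ge1$ and $p,q\ge0$,
$$R_{P(a,b,p,q)}(s)=R_{Q(a,b,p,q)}(s)+s^{a+b}(1-s)R_{p,q}(s).$$
\end{lemma}

\begin{proof}
Let $S=\{u,v\}$ be an antichain with $\gamma(u)<\gamma(v)$. Let $E$ consist of $(u,\hat1)$ and $(\hat0,v)$, with variables $X$ and $Y$ respectively. Then $S[(a-1,b-1)]=C_a\sqcup C_b$, and the sum in Theorem~\ref{the:frame} has two terms.

The term for the linear extension $u<v$ is the whole sum for the frame in which $S$ is replaced by this chain. Its coefficient of $X^{a-1}Y^{b-1}$ is therefore $R_{N_{a,b}}(s)$. The linear extension $v<u$ has descent set $\{1\}$, with $y_0=1-Y$, $y_1=1$ and $y_2=1-X$. Its term is
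$$\frac{s(s-1)}{(1-sX)(1-sY)} .$$
Hence $R_{a,b}(s)=R_{N_{a,b}}(s)+s^{a+b-1}(s-1)$. Multiply by $sR_{p,q}(s)$ and apply Proposition~\ref{prop:integral} (1).
\end{proof}

We can now give the counterexample.

\begin{theorem}\label{the:linear}
Let $a,b\ge1$ and $p,q\ge0$, and put $k=a+b$ and $n=k+p+q+1$. Then
$$n!\,c_1(P(a,b,p,q))=\binom{a+p}p\binom{b+q}q(a+q)!\,(b+p)!-(pq-k)\,\frac{(k+p-1)!\,(k+q-1)!}{k!}.$$
In particular, the poset $P(18,18,7,7)$, which has width two and $51$ elements, has an order polynomial with negative linear coefficient.
\end{theorem}

\begin{example}
For $P(2,2,0,0)=N\oplus C_1$ the formula gives $120\,c_1=4+6$. This agrees with Proposition~\ref{prop:integral}, since $R_N(s)=5s^4-5s^3+s^2$ has integral $\frac1{12}$. For the counterexample it gives
$$c_1(P(18,18,7,7))\approx-8.6\times10^{-6}.$$
\end{example}

\begin{proof}
For $i\ge1$ let $I_i=\int_0^1s^{i-1}R_{p,q}(s)\,ds$. By Lemma~\ref{lem:split} and Proposition~\ref{prop:integral},
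$$c_1(P(a,b,p,q))=c_1(Q(a,b,p,q))+I_k-I_{k+1}.$$
Since $R_{Q(i-1,0,p,q)}(s)=s^iR_{p,q}(s)$, we have $I_i=c_1(Q(i-1,0,p,q))$. So \eqref{eq:c1Q} gives
$$I_i=\frac{(i+p-1)!\,(i+q-1)!}{(i-1)!\,(i+p+q)!}.$$
Therefore
$$I_k-I_{k+1}=\frac{(k+p-1)!\,(k+q-1)!}{k!\,n!}\,\bigl(kn-(k+p)(k+q)\bigr).$$
The last factor equals $k-pq$, and a second use of \eqref{eq:c1Q} proves the formula.

For $a=b=18$ and $p=q=7$ the formula reads
$$51!\,c_1(P(18,18,7,7))=\binom{25}7^2(25!)^2-13\cdot\frac{(42!)^2}{36!}.$$
The ratio of the second term to the first is
$$\frac{3\cdot7\cdot13^3\cdot29\cdot31\cdot37^2\cdot41^2}{2^4\cdot5^6\cdot11^3\cdot19\cdot23^3}=\frac{95450938963107}{76922815750000}>1,$$
so the difference is negative.
\end{proof}

\begin{remark}
The Hasse diagrams of $N_{a,b}$ and $C_1\oplus(C_p\sqcup C_q)$ are paths. Thus the counterexample is the ordinal sum of two fences, each of which has nonnegative coefficients by \cite{FMP}. Deleting its relation $u_1<v_b$ also restores nonnegativity, by Theorem~\ref{the:sp}. Since $\Omega(P;0)=0$ and $\Omega(P;1)=1$, its order polynomial has a real root strictly between $0$ and $1$.
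\end{remark}

The failure is not confined to the linear coefficient.

\begin{theorem}\label{the:many}
Let $P_m=P(m^2,m^2,2m,2m)$. For each fixed $j\ge1$, as $m\to\infty$,
$$c_j(P_m)\sim-\frac{(2\log m)^{j-1}}{4e^2\,(j-1)!\,m^4}.$$
Hence for every $k$ there is a poset $P$ of width two such that $c_1(P),\dots,c_k(P)$ are all negative.
\end{theorem}

\begin{proof}
Let $m\ge2$, and put $a=m^2$, $p=2m$ and $L=\log a$. By Lemma~\ref{lem:split} and Proposition~\ref{prop:integral}, we have $c_j(P_m)=c_j(Q(a,a,p,p))+\delta_j$, where
$$\delta_j=\int_0^1s^{2a-1}(1-s)\,R_{p,p}(s)\,B_j\!\left(\log\frac s{1-s}\right)ds .$$
By Lemma~\ref{lem:small} the first summand is $o(L^{j-1}/a^2)$, so it remains to estimate $\delta_j$. Substituting $s=1-r/(2a)$ gives
\begin{equation}\label{eq:delta}
\frac{4a^2\delta_j}{L^{j-1}}=\int_0^{2a}r\,s^{2a-1}\,R_{p,p}(s)\,\frac{B_j(\log s+\log2a-\log r)}{L^{j-1}}\,dr .
\end{equation}

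Fix $r>0$ and let $m\to\infty$. Then $s^{2a-1}\to e^{-r}$, and the last factor of the integrand tends to $1/(j-1)!$. Since $p^2=4a$, the term of index $d$ in the expansion \eqref{eq:Rpq} of $R_{p,p}(s)$ has absolute value at most $(2r)^d/d!^2$. Since $s^{2p}\to1$, this term tends to $(-2r)^d/d!^2$. Thus
$$R_{p,p}(s)\longrightarrow\sum_{d\ge0}\frac{(-2r)^d}{d!^2}.$$

We next dominate the integrand, writing $O(\cdot)$ with constants that depend only on $j$. By Lemma~\ref{lem:su2} we have $|R_{p,p}(s)|\le1$. Since $L>1$, the last factor is
$$O\bigl((1+|\log s|)^{j-1}(1+|\log r|)^{j-1}\bigr).$$
The function $s(1+|\log s|)^{j-1}$ is bounded on $(0,1]$, and $s^{2a-2}\le e^{-r/2}$. So the integrand is $O\bigl(re^{-r/2}(1+|\log r|)^{j-1}\bigr)$, which is integrable on $(0,\infty)$.

By dominated convergence, \eqref{eq:delta} tends to $1/(j-1)!$ times
$$\int_0^\infty re^{-r}\sum_{d\ge0}\frac{(-2r)^d}{d!^2}\,dr=\sum_{d\ge0}\frac{(d+1)(-2)^d}{d!}=-e^{-2}.$$
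Integration term by term is valid here because the resulting series converges absolutely. The theorem follows from $a^2=m^4$ and $L=2\log m$.
\end{proof}

Our last theorem shows that Theorem~\ref{the:sp} is the most that can be saved. An \textit{inflation} of a poset is obtained by replacing each element with a chain, possibly empty, where elements of different chains compare as the elements that they replace. Call a class of posets \textit{closed} if it contains all inflations and all ordinal sums of its members. For example, the posets of width at most two form a closed class, and by \eqref{eq:sp} so do the series-parallel ones among them.

\begin{theorem}\label{the:classes}
Let $\mathcal F$ be a closed class of posets. The order polynomials of all members of $\mathcal F$ have nonnegative coefficients if and only if every member of $\mathcal F$ is series-parallel and has width at most two.
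\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{the:sp}. For necessity, note that $\mathcal F$ contains the induced subposets of its members, since these are inflations.

If some member has width at least three, then $\mathcal F$ contains the antichain with three elements, and hence its inflations $C_2\sqcup C_1\sqcup C_1$ and $C_1$. Their ordinal sum has a negative coefficient by Example~\ref{ex:three}.

If some member is not series-parallel, then $\mathcal F$ contains $N$, and hence its inflations $N_{18,18}$, $C_1$ and $C_7\sqcup C_7$. Their ordinal sum has a negative coefficient by Theorem~\ref{the:linear}.
\end{proof}

\begin{remark}
Liu and Tsuchiya \cite{LT} obtained arbitrarily many negative coefficients from posets of large width, and Theorem~\ref{the:many} achieves this for order polynomials in the smallest possible width. Their coefficients are those of the Ehrhart polynomial $\Omega(P;t+1)$, for which negativity is a stronger statement. We have not decided whether $\Omega(P;t+1)$ can have a negative coefficient when $P$ has width two. Nor do we claim that $51$ is the smallest size of a counterexample to the conjecture.
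\end{remark}

\end{document}
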